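\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title{Convexity and Aubry-Mather sets near a periodically perturbed point-vortex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mar\`o and Ortega proved that a periodically perturbed point-vortex is surrounded by generalized quasi-periodic solutions of every large rotation number. We give a short, self-contained proof, based on the convexity of the Hamiltonian in the action variable. It needs no twist estimate and does not invoke Mather's theorem. It also applies to more perturbations: a $\mathcal C^2$ streamfunction with a critical point at the vortex is enough, in place of a $\mathcal C^3$ one with a zero of order four.
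\end{abstract}

\section{Introduction}

A passive particle in a planar incompressible flow obeys Hamilton's equations, the Hamiltonian being the streamfunction. If the flow is the sum of a point-vortex at the origin and a time-periodic background, the equations are
\begin{equation}\label{sys}
\dot x=\partial_y\Psi,\qquad \dot y=-\partial_x\Psi,\qquad
\Psi(t,x,y)=\tfrac12\ln(x^2+y^2)+p(t,x,y).
\end{equation}
For $p=0$ the particle runs along a circle of radius $R$ with angular speed $R^{-2}$. The question is what remains of these fast rotations when $p\neq0$.

For a class of analytic perturbations, Ortega, Ortega and Torres \cite{OOT} obtained invariant curves around the vortex by KAM theory. See also \cite{LT} for stability under polynomial perturbations, and \cite{FW} for invariant tori and Mather sets of a close pair of vortices. Mar\`o and Ortega \cite{MO} treated perturbations of class $\mathcal C^3$ having a zero of order four at the origin, and found periodic or generalized quasi-periodic solutions for every large rotation number.

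Theirs is the only proof of this result that we know of. It works with the Poincar\'e map, which is shown to be exact symplectic and twist. The twist requires an asymptotic analysis of the variational equation, by means of oscillatory integrals and weak* convergence. A generating function is then constructed, and extended to the plane by solving a wave equation. Finally Mather's theorem \cite{Mather,MF} is applied.

In this paper we work with the differential equation itself. Take as action variable $I$ a negative multiple of $x^2+y^2$. The Hamiltonian of the vortex is then a multiple of $-\ln(-I)$, which is convex, and a rescaling shows at once that $p$ does not destroy the convexity. Thus there is a Lagrangian, and the flow never has to be linearized to construct the solutions. For a rational rotation number they are minima of finitely many translates of one periodic minimizer, and the irrational case follows by a limit. The only estimate specific to the vortex is one application of Gronwall's inequality.

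The variational tools are classical. Aubry-Mather theory in continuous time under a convexity condition is due to Moser \cite{Moser1,Moser2} and Denzler \cite{Denzler}, and Theorem \ref{AM} below is a version of their result. We prove it in full, by combining known devices. Producing order by taking a minimum of minimizers is a variant of the infimal minimizer of Caffarelli and de la Llave \cite{CL}. The approximation by periodic orbits goes back to \cite{ALD,Katok}. The parametrization of ordered translates by a monotone function can be found in \cite{Moser1,SL}. As in \cite{MO,MF}, we modify the problem outside an annulus and use the ordering to show that the solutions stay inside. Our contribution is the reduction of the vortex problem to this setting, which removes the twist analysis and the hypotheses that served it.

Section \ref{sec:state} contains the statements. The reduction to a convex Hamiltonian is carried out in Section \ref{sec:est}, and ordered families of solutions are constructed in Section \ref{sec:AM}. The two are combined in Section \ref{sec:proof}, and Section \ref{sec:concl} has some closing comments.

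\section{Statement of the problem and main result}\label{sec:state}

We keep the terminology of \cite{MO} and identify $(x,y)$ with $z=x+iy$. Let $\mathbb D_\varepsilon$ be the disk $|z|<\varepsilon$. A function is of class $\mathcal C^{0,k}$ if its derivatives of order $0,\dots,k$ in the variables other than $t$ exist and are jointly continuous. We write $\mathcal R^k_\varepsilon$ for the functions in $\mathcal C^{0,k}(\RR\times\mathbb D_\varepsilon)$ that are $1$-periodic in $t$.

A solution of \eqref{sys} is described by the continuous functions $r(t)$, $\theta(t)$ given by
\[
z(t)=\frac{e^{-i\theta(t)}}{\sqrt{2r(t)}}.
\]

\begin{definition}
A solution defined on $\RR$ is \emph{non-singular} if $\sup r<\infty$, and \emph{bounded} if $\inf r>0$. It has \emph{monotone argument} if $\theta$ is monotone, and \emph{rotation number} $\alpha$ if $\theta(t)/t\to2\pi\alpha$ as $t\to\infty$.
\end{definition}

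\begin{theorem}\label{main}
Let $p\in\mathcal R^2_\varepsilon$ satisfy $\nabla p(t,0)=0$ for all $t$, where $\nabla=(\partial_x,\partial_y)$. There is $\bar\alpha$ such that, for each $\alpha>\bar\alpha$, system \eqref{sys} has a family $\{z_\xi\}_{\xi\in\RR}$ of non-singular bounded solutions with monotone argument and rotation number $\alpha$, for which
\begin{align}
(r_{\xi+2\pi}(t),\theta_{\xi+2\pi}(t))&=(r_\xi(t),\theta_\xi(t)+2\pi),\label{c1}\\
(r_\xi(t+1),\theta_\xi(t+1))&=(r_{\xi+2\pi\alpha}(t),\theta_{\xi+2\pi\alpha}(t))\label{c2}
\end{align}
for all $t,\xi\in\RR$. Moreover, $\theta_\xi(t)$ is non-decreasing in $\xi$.
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{MO} assumes that $p\in\mathcal R^3_\varepsilon$ has a zero of order four. This means that $p=T_4+\tilde p$, where $T_4$ is a homogeneous quartic polynomial with $\mathcal C^1$ coefficients and $\partial^{(m)}\tilde p=O(|z|^{5-m})$ for $0\le m\le3$. Such a $p$ satisfies our hypotheses, so Theorem \ref{main} contains that result.
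\end{remark}

For $\alpha=s/q$, relations \eqref{c1}--\eqref{c2} say that each solution closes up after time $q$ and $s$ turns. For irrational $\alpha$ they define the generalized quasi-periodic solutions. The dependence on $\xi$ described in \cite[Remark 2]{MO} also holds for our family.

\begin{proposition}\label{structure}
The family in Theorem \ref{main} can be chosen with the following properties.
\begin{itemize}
\item[i)] The map $\xi\mapsto(r_\xi(t),\theta_\xi(t))$ has one-sided limits everywhere. Its set of discontinuities is independent of $t$ and invariant under translation by $2\pi(\alpha\ZZ+\ZZ)$.
\item[ii)] If $\alpha$ is irrational, then $\theta_\xi(t)$ is strictly increasing in $\xi$, and the closure of $\{z_\xi(0):\xi\in\RR\}$ is a closed Lipschitz curve or a Cantor set.
\end{itemize}
\end{proposition}

\section{A convex Hamiltonian and an estimate on its solutions}\label{sec:est}

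Subtracting $p(t,0)$ from $p$ and reducing $\varepsilon$, we may assume that $p(t,0)=0$ and that the spatial Hessian satisfies $\|D^2p\|\le M$. For $\omega>0$ put
\[
p_\omega(t,z)=\omega\,p(t,z/\sqrt\omega),\qquad |z|<\varepsilon\sqrt\omega .
\]
Since $\nabla p(t,0)=0$, we have the bounds
\begin{equation}\label{scale}
\|D^2p_\omega\|\le M,\qquad |\nabla p_\omega|\le M|z|,\qquad |p_\omega|\le M|z|^2,
\end{equation}
which do not depend on $\omega$.

We use the variables $\theta$ and $I=-\omega|z|^2=-\omega/(2r)$. In these variables $\partial_\theta=y\partial_x-x\partial_y$ and $2I\partial_I=x\partial_x+y\partial_y$, so \eqref{sys} reads
\[
\dot\theta=\frac{y\dot x-x\dot y}{|z|^2}=-2\omega\,\partial_I\Psi,\qquad
\dot I=-2\omega(x\dot x+y\dot y)=2\omega\,\partial_\theta\Psi .
\]
This is the canonical system
\begin{equation}\label{ham}
\dot\theta=\partial_IH(t,\theta,I),\qquad \dot I=-\partial_\theta H(t,\theta,I)
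\end{equation}
for the Hamiltonian $-2\omega\Psi$, which up to an additive constant equals
\begin{equation}\label{true}
-\omega\ln(-I)-2p_\omega\big(t,\sqrt{-I}\,e^{-i\theta}\big).
\end{equation}

We modify \eqref{true} outside the interval $W=[-\Lambda,-1/\Lambda]$, where $\Lambda=3e^{2M}$. Fix a smooth function $\chi:\RR\to[0,1]$ with compact support in $(-\infty,0)$ and equal to $1$ on $W$. Define $g:\RR\to\RR$ by
\[
g''(I)=\chi(I)/I^{2}+1-\chi(I),\qquad g(-1)=0,\quad g'(-1)=1 .
\]
Then $g(I)=-\ln(-I)$ on $W$, and $g''$ lies between two positive constants. For $\omega$ so large that $\operatorname{supp}\chi\subset(-\varepsilon^2\omega,0)$, set
\begin{equation}\label{mod}
H=\omega g(I)+Q,\qquad Q(t,\theta,I)=-2\chi(I)\,p_\omega\big(t,\sqrt{-I}\,e^{-i\theta}\big),
\end{equation}
with $Q=0$ off the support of $\chi$. The function $H$ belongs to $\mathcal C^{0,2}(\RR\times\RR^2)$ and agrees with \eqref{true} for $I\in W$. By \eqref{scale}, the derivatives of $Q$ in $(\theta,I)$ up to order two are bounded by a constant $K$ independent of $\omega$, and
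\begin{equation}\label{force}
|\partial_\theta Q|\le2M|I| .
\end{equation}
In particular $|\partial_I^2H-\omega g''|\le K$. So for each large $\omega$ there is $c>0$ such that
\begin{equation}\label{convex}
c^{-1}\le\partial_I^2H\le c,\qquad |\partial_\theta H|\le c .
\end{equation}

Solutions that turn at the expected speed do not see the modification.

\begin{lemma}\label{confine}
Let $H$ be given by \eqref{mod}, with $\omega>\max\{2(2\pi+K),\Lambda K\}$. Suppose that a solution of \eqref{ham} satisfies
\[
|\theta(t+1)-\theta(t)-\omega|\le2\pi\qquad\text{for all }t\in\RR .
\]
Then, for all $t$, the point $I(t)$ is interior to $W$ and $\dot\theta(t)>0$.
\end{lemma}

\begin{proof}
Given $t$, the mean value theorem provides $\tau\in[t,t+1]$ with $|\dot\theta(\tau)-\omega|\le2\pi$. As $\dot\theta=\omega g'(I)+\partial_IQ$, we get
\[
|g'(I(\tau))-1|\le(2\pi+K)/\omega\le1/2 .
\]
The function $g'$ is increasing, with $g'(-2)=1/2$ and $g'(-1/2)=2$. Hence $-2\le I(\tau)\le-1/2$. By \eqref{force} we have $|\dot I|\le2M|I|$, and Gronwall's inequality gives
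\[
-2e^{2M}\le I(t)\le-\tfrac12e^{-2M}.
\]
So $I(t)$ is interior to $W$, and $\dot\theta(t)\ge\omega/\Lambda-K>0$.
\end{proof}

\section{An Aubry-Mather theorem in continuous time}\label{sec:AM}

In this section $H\in\mathcal C^{0,2}(\RR\times\RR^2)$ is any function that is $1$-periodic in $t$, $2\pi$-periodic in $\theta$, and satisfies \eqref{convex}. The vector field of \eqref{ham} is locally Lipschitz in $(\theta,I)$ and grows at most linearly. Its solutions are therefore defined on $\RR$ and depend continuously on the initial conditions.

\begin{theorem}\label{AM}
For every $\alpha\in\RR$ there are solutions $(\theta_\xi,I_\xi)$, $\xi\in\RR$, of \eqref{ham} such that $\theta_\xi(t)$ is non-decreasing and right-continuous in $\xi$ and, for all $k,m\in\ZZ$,
\begin{gather}
\theta_\xi(t+k)+2\pi m=\theta_{\xi+2\pi(k\alpha+m)}(t),\qquad
I_\xi(t+k)=I_{\xi+2\pi(k\alpha+m)}(t),\label{equiv}\\
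|\theta_\xi(t+k)-\theta_\xi(t)-2\pi k\alpha|\le2\pi .\label{rot}
\end{gather}
\end{theorem}

The proof uses the Lagrangian
\[
L(t,\theta,v)=\max_{I\in\RR}\,\{vI-H(t,\theta,I)\}.
\]
By \eqref{convex}, the maximum is attained at the unique $I$ with $\partial_IH(t,\theta,I)=v$. The function $L$ is of class $\mathcal C^{0,1}$, periodic in $t$ and $\theta$, and convex in $v$, with $\partial_vL=I$ and $\partial_\theta L=-\partial_\theta H(t,\theta,I)$. Since $H$ and $\partial_IH$ are bounded on $\{I=0\}$, \eqref{convex} also gives, for some $C>0$,
\begin{equation}\label{growth}
L\ge v^2/C-C,\qquad|\partial_vL|\le C(1+|v|),\qquad|\partial_\theta L|\le c .
\end{equation}
A solution of \eqref{ham} is determined by its angle $u(t)=\theta(t)$, through $I=\partial_vL(t,u,\dot u)$. We shall therefore call $u$ itself a solution. The \emph{translates}
\[
T_{k,m}u(t)=u(t+k)+2\pi m,\qquad k,m\in\ZZ,
\]
of a solution are again solutions. We need two standard facts.

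\begin{lemma}\label{compact}
If $u_n$ are solutions and the sequences $u_n(0)$, $u_n(1)$ are bounded, then a subsequence converges pointwise on $\RR$ to a solution.
\end{lemma}

\begin{proof}
There are $t_n\in[0,1]$ such that $\dot u_n(t_n)$ is bounded. By \eqref{growth} the corresponding values $I_n(t_n)$ are bounded, and so are $I_n(0)$, because $|\dot I_n|\le c$. Take a subsequence along which the initial conditions $(u_n(0),I_n(0))$ converge.
\end{proof}

\begin{lemma}\label{min}
Given integers $s$ and $q\ge1$, the action $\mathcal A(u)=\int_0^qL(t,u,\dot u)\,dt$ attains its minimum on
\[
X=\{u\in H^1_{\rm loc}(\RR):u(t+q)=u(t)+2\pi s\}.
\]
Every minimizer is a solution. Translates of minimizers are minimizers, and so is the pointwise minimum of finitely many minimizers.
\end{lemma}

\begin{proof}
By periodicity, $T_{k,m}$ preserves $X$ and $\mathcal A$. So there is a minimizing sequence with $u_n(0)\in[0,2\pi]$, and by \eqref{growth} it is bounded in $H^1(0,q)$. A subsequence converges weakly and uniformly to some $u\in X$. Convexity and \eqref{growth} give
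\[
L(t,u_n,\dot u_n)\ge L(t,u,\dot u)+\partial_vL(t,u,\dot u)(\dot u_n-\dot u)-c|u_n-u|,
\]
where $\partial_vL(t,u,\dot u)\in L^2(0,q)$. Integrating and passing to the limit, we see that $u$ is a minimizer.

Now let $u$ be any minimizer and put $I=\partial_vL(t,u,\dot u)$, so that $\dot u=\partial_IH(t,u,I)$ almost everywhere. By \eqref{growth} we may differentiate $\mathcal A$ under the integral sign, and
\[
\int_0^q\big(I\dot\varphi-\partial_\theta H(t,u,I)\,\varphi\big)\,dt=0
\]
for all smooth $q$-periodic $\varphi$. Hence the $q$-periodic function $I$ has a representative that is Lipschitz on $\RR$, with $\dot I=-\partial_\theta H(t,u,I)$. The right-hand sides of both equations are then continuous, so $(u,I)$ is a classical solution.

Finally, let $u,w$ be minimizers. The functions $\min(u,w)$ and $\max(u,w)$ belong to $X$. Since $\dot u=\dot w$ almost everywhere on $\{u=w\}$,
\[
\mathcal A(\min(u,w))+\mathcal A(\max(u,w))=\mathcal A(u)+\mathcal A(w)=2\min_X\mathcal A .
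\]
Neither term on the left is less than $\min_X\mathcal A$, so both are equal to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AM}]
For a function $u:\RR\to\RR$, to be chosen below, set
\begin{equation}\label{hull}
\theta_\xi(t)=\inf\{T_{k,m}u(t):\ k,m\in\ZZ,\ 2\pi(k\alpha+m)>\xi\}.
\end{equation}
Suppose that these infima are finite. The index set for $\xi$ is the union of the index sets for all $\xi'>\xi$, so $\theta_\xi(t)$ is non-decreasing and right-continuous in $\xi$. A shift of the indices gives the first identity in \eqref{equiv}. With $m=-\lfloor k\alpha\rfloor$ and $m=-\lceil k\alpha\rceil$, this identity and the monotonicity yield
\[
2\pi\lfloor k\alpha\rfloor\le\theta_\xi(t+k)-\theta_\xi(t)\le2\pi\lceil k\alpha\rceil,
\]
and hence \eqref{rot}. If the $\theta_\xi$ are solutions, the second identity in \eqref{equiv} follows from the first, as $I_\xi=\partial_vL(t,\theta_\xi,\dot\theta_\xi)$. It remains to choose $u$ so that every $\theta_\xi$ is finite and is a solution.

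\smallskip
\emph{Rational case.} Let $\alpha=s/q$ and let $u$ be a minimizer from Lemma \ref{min}. Replacing $(k,m)$ by $(k+q,m-s)$ changes neither $T_{k,m}u$ nor $k\alpha+m$. In \eqref{hull} we may therefore restrict to $0\le k<q$ and, for each $k$, to the least admissible $m$. So $\theta_\xi$ is the minimum of $q$ minimizers, and it is a solution by Lemma \ref{min}.

\smallskip
\emph{Irrational case.} Take rationals $\alpha_n\to\alpha$. In the family just constructed for $\alpha_n$, choose a member $u_n$ with $u_n(0)\in[0,2\pi]$, as \eqref{equiv} allows. By \eqref{rot} and Lemma \ref{compact}, a subsequence converges to a solution $u$. Its translates are ordered:
\begin{equation}\label{order}
k\alpha+m>k'\alpha+m'\quad\Longrightarrow\quad T_{k,m}u\ge T_{k',m'}u .
\end{equation}
Indeed, for large $n$ the strict inequality holds with $\alpha_n$ in place of $\alpha$, and then $T_{k,m}u_n\ge T_{k',m'}u_n$ by \eqref{equiv} and monotonicity.

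Given $\xi$, use the density of $\alpha\ZZ+\ZZ$ to choose $(k_j,m_j)$ with $2\pi(k_j\alpha+m_j)$ strictly decreasing to $\xi$. By \eqref{order}, the solutions $T_{k_j,m_j}u$ decrease pointwise to $\theta_\xi$, and they stay above $u+2\pi m$ for any integer $m\le\xi/2\pi$. So $\theta_\xi$ is finite, and it is a solution by Lemma \ref{compact}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega=2\pi\alpha$ be as large as required in Section \ref{sec:est}, and apply Theorem \ref{AM} to the Hamiltonian \eqref{mod}. By \eqref{rot} with $k=1$ and Lemma \ref{confine}, $I_\xi$ stays in the interior of $W$ and $\dot\theta_\xi>0$. Hence
\[
z_\xi=\sqrt{-I_\xi/\omega}\;e^{-i\theta_\xi}
\]
solves \eqref{sys} and has monotone argument. It is non-singular and bounded, because $r_\xi=-\pi\alpha/I_\xi$ lies between $\pi\alpha/\Lambda$ and $\pi\alpha\Lambda$. By \eqref{rot} the function $\theta_\xi(t)-2\pi\alpha t$ is bounded, so the rotation number is $\alpha$. Relations \eqref{c1} and \eqref{c2} are the cases $(k,m)=(0,1)$ and $(1,0)$ of \eqref{equiv}.
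\end{proof}

The additional properties of this family follow from the usual Lipschitz estimate for solutions that do not cross (compare \cite{Moser2}).

\begin{proof}[Proof of Proposition \ref{structure}]
For $\xi<\xi'$ put $\delta=\theta_{\xi'}-\theta_\xi\ge0$ and $\eta=I_{\xi'}-I_\xi$. Then
\[
\dot\delta=a\delta+b\eta,\qquad\dot\eta=-\gamma\delta-a\eta,
\]
where $a(t)$, $b(t)$, $\gamma(t)$ are the averages of $\partial_\theta\partial_IH$, $\partial_I^2H$, $\partial_\theta^2H$ on the segment joining the two solutions. Thus $|a|,|\gamma|\le K$ and $b\ge1/c$.

If $\delta(t_0)=0$, then $\dot\delta(t_0)=0$, so $\eta(t_0)=0$ and the two solutions coincide. Otherwise $w=\eta/\delta$ is defined on $\RR$ and satisfies $\dot w=-bw^2-2aw-\gamma$. There is $\ell>0$, depending only on $c$ and $K$, such that $\dot w\le-w^2/(2c)$ when $|w|\ge\ell$. A value $w\le-\ell$ would force blow-up in finite forward time, and a value $w\ge\ell$ in finite backward time. In both cases, therefore,
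\begin{equation}\label{lip}
|I_{\xi'}(t)-I_\xi(t)|\le\ell\,|\theta_{\xi'}(t)-\theta_\xi(t)| .
\end{equation}
The one-sided limits in i) exist by monotonicity and \eqref{lip}. Continuity at $\xi$ does not depend on $t$, by continuous dependence on initial conditions. The invariance then follows from \eqref{equiv}.

Let $\alpha$ be irrational and put $\phi(\xi)=\theta_\xi(0)$. If $\theta_\xi(t)=\theta_{\xi'}(t)$ for some $t$ and $\xi<\xi'$, the two solutions coincide. By monotonicity and \eqref{equiv}, $\phi$ is then constant on each translate of $(\xi,\xi')$ by $2\pi(\alpha\ZZ+\ZZ)$. These intervals cover $\RR$, so $\phi$ is constant, contrary to \eqref{c1}. This proves strict monotonicity.

By \eqref{lip}, the closure of $\{(\theta_\xi(0),I_\xi(0)):\xi\in\RR\}$ is the graph of a $2\pi$-periodic Lipschitz function $E\to W$, where $E=\overline{\phi(\RR)}$. If $\phi$ is continuous, then $E=\RR$ and we obtain a closed curve. If not, the jumps of $\phi$ are dense, by i) and \eqref{lip}, so $E$ has empty interior. It has no isolated points, since $\phi$ is strictly increasing and right-continuous. Hence $E/2\pi\ZZ$ is a Cantor set, and so is the graph over it.
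\end{proof}

\section{Conclusions}\label{sec:concl}

The perturbation enters the proof only through the scale-invariant bounds \eqref{scale}. They keep the Hamiltonian convex, and they prevent the distance to the vortex from changing by more than a fixed factor in one period. This answers the question, raised in the conclusions of \cite{MO}, of how to weaken the assumption of a zero of order four. For example, any periodic linear strain is now allowed, with coefficients merely continuous in time.

We have not treated background flows with non-zero velocity at the vortex, for which \eqref{force} fails. As in \cite{MO}, the argument does not decide which alternative in Proposition \ref{structure} ii) occurs for a given $p$ and $\alpha$.

\begin{thebibliography}{99}

\bibitem{ALD} S. Aubry and P. Y. Le Daeron, The discrete Frenkel-Kontorova model and its extensions I, \emph{Physica D} 8 (1983), 381--422.

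\bibitem{CL} L. A. Caffarelli and R. de la Llave, Planelike minimizers in periodic media, \emph{Comm. Pure Appl. Math.} 54 (2001), 1403--1441.

\bibitem{Denzler} J. Denzler, Mather sets for plane Hamiltonian systems, \emph{Z. Angew. Math. Phys.} 38 (1987), 791--812.

\bibitem{FW} J. F\'ejoz and Q. Wang, On the dynamics of two vortices in a domain, arXiv:2611.37638 (2026).

\bibitem{Katok} A. Katok, Some remarks on Birkhoff and Mather twist map theorems, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 185--194.

\bibitem{LT} Q. Liu and P. J. Torres, Stability of motion induced by a point vortex under arbitrary polynomial perturbations, \emph{SIAM J. Appl. Dyn. Syst.} (2021), doi:10.1137/20M1354362.

\bibitem{MO} S. Mar\`o and V. Ortega, Twist dynamics and Aubry-Mather sets around a periodically perturbed point-vortex, \emph{J. Differential Equations} 269 (2020), 3624--3651. Numbering refers to arXiv:1907.07050.

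\bibitem{Mather} J. N. Mather, Existence of quasi-periodic orbits for twist homeomorphisms of the annulus, \emph{Topology} 21 (1982), 457--467.

\bibitem{MF} J. N. Mather and G. Forni, Action minimizing orbits in Hamiltonian systems, in \emph{Transition to Chaos in Classical and Quantum Mechanics}, Lecture Notes in Math. 1589, Springer, 1994, 92--186.

\bibitem{Moser1} J. Moser, Minimal solutions of variational problems on a torus, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 3 (1986), 229--272.

\bibitem{Moser2} J. Moser, \emph{Selected Chapters in the Calculus of Variations}, Lectures in Mathematics ETH Z\"urich, Birkh\"auser, 2003.

\bibitem{OOT} R. Ortega, V. Ortega and P. J. Torres, Point-vortex stability under the influence of an external periodic flow, \emph{Nonlinearity} 31 (2018), 1849--1867.

\bibitem{SL} X. Su and R. de la Llave, Percival Lagrangian approach to Aubry-Mather theory, arXiv:1104.2636 (2011).

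\end{thebibliography}

\end{document}
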